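\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,tikz-cd,enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\resf}{\mathbb F}
\newcommand{\Mat}{\mathbb M}
\newcommand{\K}{\mathbb K}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Ser}{\mathcal L}
\newcommand{\Toep}{\mathfrak T}
\newcommand{\tans}{\mathcal T}
\newcommand{\jans}{\mathcal J}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\kk}{\mathsf{kk}^{\mathrm{an}}}
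\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\into}{\rightarrowtail}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\dif}{\mathsf d}
\DeclareMathOperator{\HA}{HA}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\holim}{holim}

\begin{document}
\title[Bivariant $K$-theory and reduction mod $\pi$]
{Nonarchimedean bivariant $K$-theory and reduction mod $\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a complete discrete valuation ring with uniformiser $\pi$. We prove that reduction mod $\pi$ identifies the bivariant analytic $K$-theory $\kk_*(A,B)$ with the bivariant algebraic $K$-theory of the reductions, whenever $A$ is the Monsky--Washnitzer algebra of a smooth affine $V$-scheme and $B$ is any dagger algebra. Examples show that neither hypothesis can be omitted. By the same method, we prove that the analytic cyclic homology of every finitely generated commutative algebra over a residue field of positive characteristic is its periodified rigid cohomology. This was previously known for smooth curves.
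\end{abstract}

\maketitle

\section{Introduction}

We fix a complete discrete valuation ring $V$ whose fraction field $F$ has characteristic zero, and write $\pi$ for a uniformiser and $\resf$ for the residue field. For a $V$-algebra $B$, we put $\bar B=B/\pi B$.

The bivariant algebraic $K$-theory $kk$ of Corti\~nas and Thom \cite{CT} is the universal excisive, homotopy invariant and matricially stable theory for $\resf$-algebras. Mukherjee \cite{Mu} constructed its analytic counterpart $\kk$ for complete, torsionfree bornological $V$-algebras, together with a reduction functor
\begin{equation}\label{eq:rho}
\rho\colon \kk_n(A,B)\to kk_n(\bar A,\bar B).
\end{equation}
The main computation of that article concerns the first variable $A=V$. It identifies $\kk_*(V,-)$ with overconvergent analytic $K$-theory, and gives $\kk_n(V,R^\dagger)\cong KH_n(\bar R)$ if the dagger completion $R^\dagger$ embeds into the $\pi$-adic completion of $R$ \cite[Theorem 6.11, Corollary 6.12]{Mu}. This dependence on the reduction has since been used to compute the $K$-theory of $p$-adic operator algebras \cite{BGM}.

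One would like \eqref{eq:rho} to be bijective for all dagger algebras $A$ and $B$. We show that this is false, and that it becomes true when $A$ is smooth.

\begin{theorem*}[Theorem \ref{thm:main}, Proposition \ref{prop:counter}]
Let $R$ be a smooth commutative $V$-algebra of any relative dimension. For every dagger algebra $B$ and every $n\in\Z$, reduction is an isomorphism
\[
\kk_n(R^\dagger,B)\cong kk_n(\bar R,\bar B).
\]
The statement fails for the regular algebras $R=V[\sqrt\pi]$ and $R=V[x,y]/(xy-\pi)$. It also fails if $B$ is merely complete and torsionfree.
\end{theorem*}

No commutativity, finiteness or $\pi$-adic separatedness is required of $B$. In the first variable, the proof allows noncommutative smooth algebras that are finite over their centre in the sense of Definition \ref{def:smooth}, such as the crossed products describing tame orbifolds. We do not treat arbitrary homologically smooth algebras.

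Our application concerns analytic cyclic homology $\HA_*$, the target of the analytic Chern character of \cite{Mu}. It was introduced in \cite{CMM,MM} with the aim of extending rigid cohomology to noncommutative algebras. Those articles identify the two theories for smooth curves, and leave the general case open. The obstacle is the comparison of analytic and periodic cyclic homology, for which finite projective dimension is not enough \cite{MM:local}. We settle the question, with no restriction on dimension or singularities.

\begin{theorem*}[Theorems \ref{thm:HA-HP} and \ref{thm:rigid}]
For every smooth commutative $V$-algebra $R$, we have $\HA_*(R^\dagger)\cong\HP_*(R^\dagger\otimes F)$. If $\resf$ has positive characteristic, then every finitely generated commutative unital $\resf$-algebra $C$ satisfies
\[
\HA_n(C)\cong\bigoplus_{j\in\Z}H^{n+2j}_{\mathrm{rig}}(C,F).
\]
\end{theorem*}

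The idea is Poincar\'e duality: classes out of a smooth variety should come from its $K$-theory with compact supports, and $K$-theory classes can be lifted because idempotents can. We define compact supports using Laurent series at infinity. A related description of the $K$-homology of smooth schemes with a smooth compactification, in the category of localising motives, is due to Efimov \cite[Theorem 10.12]{Ef}. Our argument uses a Noether normalisation and needs no compactification.

Section \ref{sec:background} collects the results that we use about dagger algebras and bivariant $K$-theory. Section \ref{sec:series} introduces the algebras of Laurent series, and Section \ref{sec:trace} constructs a trace on them in $\kk$. In Section \ref{sec:diagonal}, we show that the trace of a resolution of the diagonal is the identity. The comparison theorem and the counterexamples are in Section \ref{sec:reduction}, and Section \ref{sec:HA} treats cyclic homology.

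\section{Background}\label{sec:background}

\subsection{Dagger algebras}

We use the terminology of \cite{CCMT,MM:tf,CMM}. Let $\Alg$ be the category of complete, bornologically torsionfree $V$-algebras, not necessarily unital, with completed tensor product $\hot$. For $B\in\Alg$, the map $B\to B\otimes F$ is a bornological embedding. Algebras given without a bornology carry the fine one. We regard $\bar B$ as an abstract $\resf$-algebra. Reduction takes $\hot$ to $\otimes_\resf$, and $R^\dagger$ to $\bar R$.

A \emph{dagger algebra} is a $B\in\Alg$ such that $\sum_N\pi^NS^{N+1}$ is bounded for every bounded $S\subseteq B$. Applying this to $S+\dots+S^q$ for large $q$ shows that
\begin{equation}\label{eq:dagger}
\bigcup_{N\ge1}\pi^{\lfloor N\gamma\rfloor}S^N\quad\text{is bounded for every }\gamma>0.
\end{equation}
Dagger algebras are closed under $\hot$, extensions and closed subalgebras. An element of a dagger algebra that is nilpotent mod $\pi$ may be substituted into any series in $X\Z[[X]]$. We use this for geometric series, and for the usual formula
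\begin{equation}\label{eq:idempotent}
e=e_0+(1-2e_0)\,\psi(e_0^2-e_0),\qquad
\psi(X)=\tfrac12\bigl(1-(1+4X)^{-1/2}\bigr)\in X\Z[[X]],
\end{equation}
which turns an approximate idempotent $e_0$ into an idempotent. Thus $\pi B$ lies in the Jacobson radical, and idempotents lift from $\bar B$. We write
\[
W_d=V[x_1,\dots,x_d]^\dagger .
\]
This ring is Noetherian \cite{Fu}.

\begin{definition}\label{def:smooth}
A unital dagger algebra $A$ is \emph{centrally finite} if it is free of finite rank, as a bornological module, over a central subalgebra isomorphic to some $W_d$. It is \emph{centrally smooth} if it is a finite product of centrally finite algebras and $\bar A$ has finite projective dimension as a bimodule over itself.
\end{definition}

The next lemma is a bornological form of a standard property of weak completions.

\begin{lemma}\label{lem:noether}
Let $R$ be a finitely generated, torsionfree, unital $V$-algebra with central elements $x_1,\dots,x_d$ that make $\bar R$ a free $\resf[x_1,\dots,x_d]$-module of finite rank $r$. Then $R^\dagger\cong W_d^r$ as bornological $W_d$-modules.
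\end{lemma}

\begin{proof}
Lift a basis to $R$, and let $M$ be its $V$-span. It defines a map $W_d^r\to R^\dagger$ that is bijective mod $\pi$. Since $R^\dagger$ is torsionfree, the kernel is $\pi$-divisible, hence zero.

Let $X=V+\sum Vx_i$, and let $S\supseteq X+M$ be a finitely generated submodule that generates $R$. Choose $c\ge1$ with $S^2\subseteq X^cM+\pi S^c$, and put $R_w=\sum_{a+cb\le w}X^aS^b\subseteq S^w$. Repeated use of the inclusion for $S^2$ gives $R_w\subseteq X^{w+c}M+\pi R_{w+c^2}$. Therefore each element of $S^N$ is the sum of a series $\sum_k\pi^kr_k$, convergent in $R^\dagger$, with $r_k\in X^{cN+c+c^2k}M$. These bounds are linear in $N$ and $k$. So every bounded subset of $R^\dagger$ is the image of a bounded subset of $W_d^r$.
\end{proof}

\begin{example}\label{ex:smooth}
If $R$ is smooth and commutative, then $R^\dagger$ is centrally smooth. Indeed, $R$ is a finite product of algebras of pure relative dimension. For each factor, a Noether normalisation of the reduction is flat because the reduction is Cohen--Macaulay, and is then free by the Quillen--Suslin theorem. So Lemma \ref{lem:noether} applies. The same holds for $(R\rtimes\Gamma)^\dagger$ if $\Gamma$ is a finite group of order invertible in $V$: normalise $\bar R^\Gamma$, and lift the coordinates to $R^\Gamma$ by averaging.
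\end{example}

\subsection{Bivariant $K$-theories}

Let $\Omega=t(1-t)V[t]^\dagger$, and write $\Omega B=\Omega\hot B$. Let $\Mc$ and $\widehat\Sigma$ be the $\pi$-adic completions of the finite matrices $\Mat_\infty$ and of Karoubi's suspension algebra, with all subsets bounded. These three are dagger algebras. A \emph{homology theory} is a functor from $\Alg$ to an abelian category that preserves finite products, is dagger homotopy invariant and $\Mc$-stable, and takes semi-split extensions to sequences that are exact in the middle. We use the following results of \cite{Mu}.

\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} The category $\kk$ is triangulated, with invertible loop functor $\Omega$ and an exterior product. The functor $\Alg\to\kk$ is dagger homotopy invariant and $\Mc$-stable. Each semi-split extension $I\into E\onto Q$ gives an exact triangle with a natural boundary map $\partial\colon\Omega Q\to I$. The functor is universal for these properties \cite[Section 5]{Mu}.
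\item\label{K2} Every homology theory extends uniquely to a homological functor on $\kk$ \cite[Theorem 6.10]{Mu}.
\item\label{K3} We have $\widehat\Sigma\hot\Omega\cong V$ in $\kk$, and $\kk(V,V)=\Z$ \cite[Proposition 4.12, Corollary 6.12]{Mu}.
\end{enumerate}

Applying \ref{K2} to a category of arrows shows that a natural transformation between homology theories is also natural on $\kk$. The corresponding statements hold for $kk$, with $\resf[t]$, finite matrices and the algebraic suspension. Moreover, $kk_*(\resf,-)=KH_*$, and nilpotent algebras vanish in $kk$ \cite{CT}. The functor $\rho$ comes from \ref{K1}, and it preserves boundary maps and exterior products.

Let $A,E\in\Alg$ with $E$ unital. An \emph{$(A,E)$-lattice} is a finitely generated projective right $E$-module $M$ with a bounded homomorphism $A\to\End_E(M)$. Writing $M=eE^n$ gives a homomorphism $A\to\Mat_n(E)$. By matricial stability, its class $[M]\in\kk(A,E)$ depends only on $M$, and is additive for direct sums.

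\section{Laurent series at infinity}\label{sec:series}

We need algebras in which $(x-y)^{-1}=\sum y^nx^{-n-1}$ converges for $y$ in a dagger algebra $B$, and which depend only on the linear structure of $B$ as bornological modules. The growth condition is modelled on the Robba ring.

A \emph{weighted algebra} is a $\Z$-graded $V$-algebra $G$ with a homogeneous basis and a proper function $\ell$ from the basis to $\N$, subject to two conditions. Namely, $\ell(g)\ge|\deg g|$, and the product of basis elements $g,h$ is a linear combination of basis elements of length at most $\ell(g)+\ell(h)$. Tensor products are weighted by adding degrees and lengths. For a family $(b_i)$ in $B$ and real numbers $w_i$, we write $b_i=O(\pi^{w_i})$ if $\{\pi^{-\lceil w_i\rceil}b_i\}$ is bounded in $B\otimes F$.

\begin{definition}
For $B\in\Alg$, let $\Ser(G,B)$ consist of the formal sums $\sum_g g\,b_g$ over the basis, with $b_g\in B$, such that for every sufficiently small $\varepsilon>0$ there is $\delta>0$ with
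\begin{equation}\label{eq:growth}
b_g=O\bigl(\pi^{\varepsilon\deg g+\delta\ell(g)}\bigr).
\end{equation}
A subset is bounded if the range of $\varepsilon$, and for each $\varepsilon$ the number $\delta$ and the bound, can be chosen uniformly.

For an $\resf$-algebra $C$, let $\bar\Ser(G,C)$ be the algebra of formal sums $\sum_g g\,c_g$ that have only finitely many terms of degree $\ge n$, for each $n\in\Z$. The \emph{degree} of such a sum is the largest degree of a nonzero term.
\end{definition}

The algebra $\bar\Ser(G,C)$ is the completion of $G\otimes C$ for the filtration by degree.

\begin{lemma}\label{lem:series}
Multiplication of series makes $\Ser(G,B)$ an object of $\Alg$. The functor $\Ser(G,-)$ preserves finite products, finite matrix algebras and semi-split extensions. The functor $\Ser(-,B)$ takes an extension whose ideal is spanned by basis elements to a semi-split extension. There are natural homomorphisms
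\[
G\otimes B\to\Ser(G,B)\xrightarrow{\ r\ }\bar\Ser(G,\bar B),\qquad
B'\hot\Ser(G,B)\to\Ser(G,B'\hot B).
\]
\end{lemma}

\begin{proof}
The terms $b_gb'_h$ contributing to the coefficient of $k$ in a product are $O(\pi^{\varepsilon\deg k+\delta(\ell(g)+\ell(h))})$. Their sum converges in $B$ because $\ell$ is proper. It satisfies \eqref{eq:growth} because $\ell(g)+\ell(h)\ge\ell(k)$. The estimate is uniform on bounded sets, and also justifies associativity.

A bounded set lies in a product, over $g$, of modules of the form
\[
B\cap\bigcap_\varepsilon\pi^{\lceil\varepsilon\deg g+\delta(\varepsilon)\ell(g)\rceil}S_\varepsilon,
\]
with $S_\varepsilon\subseteq B\otimes F$ bounded and $\pi$-adically complete. This product is bounded and $\pi$-adically complete. Division by $\pi$ preserves \eqref{eq:growth}, which gives torsionfreeness. Bounded linear maps in $B$ act coefficientwise, and restricting a series to a subset of the basis is bounded. This gives the exactness statements. Finally, \eqref{eq:growth} implies $b_g\in\pi B$ for almost all $g$ of degree $\ge n$, so reduction of coefficients defines $r$. The other two maps are evident.
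\end{proof}

Call $a\in\Ser(G,B)$ \emph{small} if $r(a)$ has negative degree, that is, if $a_g\in\pi B$ whenever $\deg g\ge0$.

\begin{lemma}\label{lem:calculus}
Let $B$ be a dagger algebra. Then $\Ser(G,B)$ is a dagger algebra. For each small $a$, coefficientwise summation defines a homomorphism $X\Z[[X]]\to\Ser(G,B)$ with $X\mapsto a$. This summation commutes with $r$ and with multiplication by a fixed series.
\end{lemma}

\begin{proof}
Let $a$ range over a bounded set of small elements, and put $v(b)=\sup\{n:b\in\pi^nB\}$. For $\deg g\ge0$, we have both $v(a_g)\ge1$ and $v(a_g)\ge\delta_0\ell(g)-c_0$, with $\delta_0>0$. Hence there is $\mu>0$ with
\[
v(a_g)\ge\mu(\ell(g)+1)\qquad(\deg g\ge0).
\]
Take a sufficiently small $\varepsilon\le\mu/2$, and let $\delta_1$ correspond to it in \eqref{eq:growth}. Then $v(a_g)\ge\varepsilon\deg g+\delta_1\ell(g)-c$ for some $c$. As $v(a_g)\ge0$, we may multiply this lower bound by any $\theta\in(0,1)$. This gives
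\[
v(a_g)\ge\varepsilon\deg g+\theta\delta_1\ell(g)+(1-\theta)\varepsilon-\theta c\qquad(\deg g<0).
\]
Taking $\theta$ small, we find $0<\delta\le\delta_1$ and $\gamma>0$ such that $v(a_g)\ge w(g)+2\gamma$ for all $g$, where $w=\varepsilon\deg+\delta\ell$. The elements $\pi^{-\lceil w(g)+2\gamma\rceil}a_g$ therefore lie in $B$, and they form a bounded set $S$.

By \eqref{eq:dagger}, some complete bounded submodule $S'$ contains all $\pi^{\lfloor N\gamma\rfloor}S^N$. The coefficient of $g$ in a product of $N$ of our small elements then lies in $\pi^{\lceil w(g)+N\gamma\rceil}S'$. This proves the assertions on power series. Applied to $\pi\mathcal X$ for a bounded set $\mathcal X$, it shows that $\bigcup_N(\pi\mathcal X)^N$ is bounded. So $\Ser(G,B)$ is a dagger algebra.
\end{proof}

\section{Toeplitz extensions and the trace}\label{sec:trace}

\subsection{Compact supports on affine space}

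Let $L=V[x^{\pm1}]$ and $\Toep=V\langle x,x^*\rangle/(x^*x-1)$. They form the Toeplitz extension $\Mat_\infty\into\Toep\onto L$, in which $e_{ij}=x^i(1-xx^*)x^{*j}$. Put
\[
\Lambda=V[x]+sL[s],\qquad \Theta=(1-s)\Lambda,\qquad
\mathcal E=(1-s)(V[x]+s\Toep[s]).
\]
Thus $\Theta$ is the mapping cone of $V[x]\to L$, and $\Lambda/\Theta=L$. With $\Omega_0=s(1-s)V[s]$, there is an extension
\begin{equation}\label{eq:toeplitz}
\Omega_0\otimes\Mat_\infty\into\mathcal E\onto\Theta.
\end{equation}

We give $x,x^*,s$ the degrees $1,-1,0$, and use word length in these generators, with $x^{-1}$ in place of $x^*$ in $L$. The basis of $\Theta$ consists of the $(1-s)s^kx^a$ with $k\ge1$ or $a\ge0$. We extend it to $\Lambda$ by $x^a$ for $a\ge0$ and $sx^a$ for $a<0$. The basis of $\mathcal E$ consists of the evident lifts of the basis of $\Theta$ and the $(1-s)s^ke_{ij}$ with $k\ge1$. All these algebras are then weighted. Fix $d\ge0$, and write
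\[
\Lambda_d(B)=\Ser(\Lambda^{\otimes d},B),\qquad
\Theta_d(B)=\Ser(\Theta^{\otimes d},B),\qquad
\bar\Theta_d(C)=\bar\Ser(\Theta^{\otimes d},C).
\]
The algebra $\Theta_d(B)$ is an ideal in $\Lambda_d(B)$. On both, $W_d=\Ser(V[x_1,\dots,x_d],V)$ acts centrally.

\subsection{Construction of the trace}

Let $\K=\Mat_\infty^{\otimes d}$. Its basis elements $e_{ij}$ are indexed by $i,j\in\N^d$, and have degree $|i|-|j|$. The entries of a matrix in $\Ser(\K,B)$ need not tend to zero, so $\Mc$-stability does not apply directly. We use that its finite truncations are asymptotically multiplicative. Turning such a family into an extension by means of a shift is an idea from operator algebras; compare \cite{MT}.

\begin{proposition}\label{prop:trace}
There are classes $\tr_B\in\kk(\Ser(\K,B),B)$, natural for homomorphisms in $B$, that are left inverse to $b\mapsto e_{00}b$.
\end{proposition}

\begin{proof}
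By \eqref{eq:growth}, each $a=(a_{ij})\in\Ser(\K,B)$ has these two properties:
\begin{enumerate}[label=(\alph*)]
\item $a_{ij}=O(\pi^{-\varepsilon|j|})$ for every $\varepsilon>0$;
\item there is $\delta>0$ such that, for each $q\in\Z$, we have $a_{ij}=O(\pi^{\delta|i|})$ in the range $|i|-|j|\ge q$.
\end{enumerate}
Let $X=\{(i,n)\in\N^d\times\N:|i|\le n\}$. Let $\mathcal S(B)$ be the algebra of $X\times X$-matrices over $B$ whose entry at $((i,n),(j,n'))$ is $O(\pi^{\delta(n+n')})$ for some $\delta>0$. Its bounded sets are given by uniform estimates. An enumeration of $X$ gives a bounded homomorphism $\mathcal S(B)\to\Mc\hot B$.

For $p\in\Z$, let $\phi(az^p)$ be the $X\times X$-matrix with entry $a_{ij}$ at $((i,n+p),(j,n))$, and with all other entries zero. Its rows and columns are finite. By (a), multiplication by it on either side preserves $\mathcal S(B)$. The only possibly nonzero entries of $\phi(abz^{p+q})-\phi(az^p)\phi(bz^q)$ are
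\[
\sum_{|k|>n+q}a_{ik}b_{kj}\qquad\text{at }((i,n+p+q),(j,n)).
\]
Here $|k|-|j|>q$, because $|j|\le n$. Apply (b) to $b$, and (a) with $\varepsilon=\delta/2$ to $a$. Then the sum is $O(\pi^{\delta n/2})$. So $\phi$ is multiplicative modulo $\mathcal S(B)$. All estimates are uniform on bounded sets. The pairs $(m+\phi(c),c)$ with $m\in\mathcal S(B)$, with the direct sum bornology, therefore form a natural semi-split extension
\begin{equation}\label{eq:cone}
\mathcal S(B)\into\mathcal U(B)\onto V[z^{\pm1}]\otimes\Ser(\K,B).
\end{equation}

The class $[e_{00}]=[1]-[xx^*]$ vanishes in $\kk(V,\Toep)$. Hence there is $\zeta\in\kk(V,\Omega V[z^{\pm1}])$ whose Toeplitz boundary is $[e_{00}]\in\kk(V,\Mat_\infty)$. Define $\tr_B$ as $\zeta\otimes1$, followed by the boundary map of \eqref{eq:cone} and by $\mathcal S(B)\to\Mc\hot B\cong B$. On $e_{00}B[z^{\pm1}]$, the map $\phi$ gives ordinary Toeplitz matrices indexed by the points $(0,n)$. So the Toeplitz extension tensored with $B$ maps to \eqref{eq:cone}. Naturality of boundary maps gives the last assertion.
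\end{proof}

Apply \eqref{eq:toeplitz} successively in the $d$ tensor factors, and then apply $\Ser(-,B)$. This gives $d$ semi-split extensions. We compose their boundary maps, and define $\tau_B\in\kk(\Theta_d(B),B)$ by
\begin{equation}\label{eq:tau}
\Omega^d\tau_B\colon\ \Omega^d\Theta_d(B)\to\Ser(\Omega_0^{\otimes d}\otimes\K,B)\to\Ser(\K,\Omega^dB)\xrightarrow{\ \tr\ }\Omega^dB.
\end{equation}
The middle map regroups a series. It is bounded because $\Omega_0$ has degree zero, so that \eqref{eq:growth} imposes overconvergence in $s_1,\dots,s_d$. The class $\tau_B$ is natural for homomorphisms in $B$.

The same construction gives $\bar\tau_C\in kk(\bar\Theta_d(C),C)$ for $\resf$-algebras $C$. Here we use $\rho(\zeta)$, and finite matrices in place of $\mathcal S(B)$. Condition (b) becomes the vanishing of almost all entries in the given range, and (a) is not needed. Reduction of coefficients maps each extension used above to its counterpart over $\resf$. Consequently,
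\begin{equation}\label{eq:tau-reduction}
\rho(\tau_B)=\bar\tau_{\bar B}\circ r .
\end{equation}

\section{The class of the diagonal}\label{sec:diagonal}

\subsection{Relative complexes}

We need a bivariant form of the difference construction of \cite{ABS}. Let $E\in\Alg$ be unital with a closed ideal $I$. The \emph{double} $\Delta=E\times_{E/I}E$ is an extension of $E$ by $I\times0$, split by the diagonal. Thus $\Delta\cong I\oplus E$ in $\kk$.

A \emph{relative complex} over $(E,I)$ is a finite complex $(Q,\dif)$ of $(A,E)$-lattices such that $Q/QI$ has a contraction $h$ by bimodule maps. Since $(\dif+h)^2=1+h^2$ is unipotent, $\dif+h$ identifies $Q^\ev$ and $Q^\odd$ modulo $I$. Milnor patching \cite[\S2]{Mi} along this isomorphism gives an $(A,\Delta)$-lattice. We denote the first component of its class by
\[
\chi(Q)\in\kk(A,I).
\]
This construction is additive and commutes with base change in $(E,I)$. So a complex with a contraction over $(E[t],I[t])$ gives the same class at $t=0$ and $t=1$. In particular, linear interpolation shows that $\chi(Q)$ is independent of $h$. Its image in $\kk(A,E)$ is $[Q^\ev]-[Q^\odd]$.

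\begin{lemma}\label{lem:quasi-iso}
If a bimodule chain map $f\colon Q\to Q'$ between relative complexes is a quasi-isomorphism, then $\chi(Q)=\chi(Q')$.
\end{lemma}

\begin{proof}
First suppose that $Q$ is acyclic, with cycles $Z_i$. The sequences $Z_i\into Q_i\onto Z_{i-1}$ split over $E$. Modulo $I$, they split as sequences of bimodules. By projectivity, we can choose $E$-linear splittings that lift bimodule splittings. The action of $A$ on $Q_i=Z_i\oplus Z_{i-1}$ is then triangular, and its off-diagonal entry vanishes modulo $I$. Multiplying that entry by $t$ gives a relative complex over $(E[t],I[t])$. At $t=0$, it has a bimodule contraction over $E$. The patched lattice then comes from the diagonal $E\to\Delta$, so $\chi(Q)=0$.

In general, the cone of $tf$ is a relative complex over $(E[t],I[t])$. It is acyclic at $t=1$, so $\chi(Q')+\chi(Q[1])=0$. Compare this with the same equation for $f=\mathrm{id}_Q$.
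\end{proof}

If $A=V$, a complex is relative exactly when its identity is homotopic to a map with values in $QI$. Hence a tensor product of such complexes is relative for the tensor product of the ideals. In particular, the Koszul complex of $x_1,\dots,x_d$ over $\Lambda^{\otimes d}$ has a class $\kappa_d\in\kk(V,\Theta^{\otimes d})$.

\begin{lemma}\label{lem:thom}
The composite $B\xrightarrow{\kappa_d\otimes1}\Theta^{\otimes d}\otimes B\to\Theta_d(B)\xrightarrow{\tau_B}B$ is $\pm1_B$, with a sign independent of $B$.
\end{lemma}

\begin{proof}
We first show that $\kappa_d=\kappa_1^{\otimes d}$. Lift $\operatorname{diag}(x,x^{-1})$ to $U\in\mathrm{GL}_2(\Lambda)$. Put $e_0=\operatorname{diag}(1,0)$ and $e=Ue_0U^{-1}\in\Mat_2(\Theta^+)$, where $\Theta^+=V\oplus\Theta$. Multiplication by $e_0$ defines a two-term relative complex $N=(e(\Theta^+)^2\to e_0(\Theta^+)^2)$. Over $\Lambda$, it is isomorphic to multiplication by $U_{11}\equiv x\bmod\Theta$. Linear interpolation between $U_{11}$ and $x$ gives $\kappa_d=\chi(N^{\otimes d})$. By split exactness, $\kk(V,\Theta^{\otimes d})$ injects into $\kk(V,(\Theta^+)^{\otimes d})$. There $\chi$ is the Euler characteristic, which is multiplicative.

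Next we compute the boundary of $\kappa_1$ for \eqref{eq:toeplitz}. Let $q\colon\Toep\to L$ be the quotient map. Put
\[
\Lambda'=\{(T,f)\in\Toep\times L[s]:f(0)=q(T)\},
\]
and let $\Theta'$ be its ideal defined by $f(1)=0$. The pairs $(\Lambda,\Theta)$ and $(\Toep,\Mat_\infty)$ map to $(\Lambda',\Theta')$ by $f\mapsto(f(0),f)$ and $T\mapsto(T,qT)$. Both maps send $x$ to the same element. Over $\Toep$, multiplication by $x$ is split injective with cokernel $e_{00}\Toep$. So $\kappa_1$ and $[e_{00}]$ have the same image in $\kk(V,\Theta')$. The extension
\[
\Omega_0\otimes\Mat_\infty\into(1-s)\Toep[s]\onto\Theta',\qquad f\mapsto(f(0),qf),
\]
restricts to \eqref{eq:toeplitz} over $\Theta$, and to the polynomial path extension over $\Mat_\infty$. Thus $\partial\circ\Omega\kappa_1$, followed by $\Omega_0\to\Omega$, is $\pm1_\Omega\otimes[e_{00}]$.

Take the $d$-fold exterior product, and use the natural maps $G\otimes B\to\Ser(G,B)$. The first two arrows of \eqref{eq:tau} then send $\kappa_d\otimes1$ to the corner embedding of $\Omega^dB$, up to an automorphism of $\Omega^dV$. This automorphism is a sign by \ref{K3}. Proposition \ref{prop:trace} finishes the proof.
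\end{proof}

From now on, we multiply $\tau$ and $\bar\tau$ by this sign, so that the composite is $1_B$.

\subsection{Resolutions of the diagonal}

Let $A$ be a unital dagger algebra with central elements $y_1,\dots,y_d$. The elements $z_i=x_i^{-1}s_i\prod_{j<i}(1-s_j)$ of $\Lambda^{\otimes d}$ satisfy
\[
\sum_i z_i(x_i-y_i)=1-\sum_i z_iy_i-\prod_i(1-s_i)\qquad\text{in }\Lambda_d(A).
\]
The last product lies in $\Theta_d(A)$, and $\sum z_iy_i$ is small. By Lemma \ref{lem:calculus}, the $x_i-y_i$ generate the unit ideal in the centre of $\Lambda_d(A)/\Theta_d(A)$.

Put $C=W_d\hot A$. View $A$ as an $(A,C)$-bimodule on which $x_i$ acts as $y_i$. A \emph{resolution of the diagonal} is a finite resolution $P\to A$ by $(A,C)$-lattices on which each $x_i-y_i$ is null-homotopic as a bimodule map. By the previous paragraph, $P\otimes_C\Lambda_d(A)$ is a relative complex. We write $\chi(P)\in\kk(A,\Theta_d(A))$ for its class.

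\begin{proposition}\label{prop:diagonal}
If $A$ is centrally finite, then $\tau_A\circ\chi(P)=1_A$ for every resolution of the diagonal $P$.
\end{proposition}

\begin{proof}
Let $K$ be the Koszul complex of the $x_i-y_i$ on $C$, with $A$ acting by left multiplication. The automorphism $x_i\mapsto x_i-y_i$ of $C$ shows that $K$ is a resolution of the diagonal. The Koszul complex of the $x_i-ty_i$ gives a class in $\kk(A,\Theta_d(A\hot V[t]^\dagger))$. Apply $\tau$ to it and evaluate at $t=0,1$. Naturality of $\tau$, homotopy invariance and Lemma \ref{lem:thom} give $\tau_A\circ\chi(K)=1_A$.

It remains to compare $P$ with $K$. Let $A$ be free of finite rank over the central subalgebra $W'=V[u_1,\dots,u_c]^\dagger$, and put $Z=W_d\hot W'\subseteq C$. The algebra $\End_C(P\oplus K)$ is finite over $Z$. So the left action of $u_i$ satisfies a monic polynomial $q_i\in Z[U_i]$. The algebra $Z'=Z[U_1,\dots,U_c]/(q_1,\dots,q_c)$ is free of finite rank over $Z$, and hence is a dagger algebra. It receives a homomorphism from $W'$ with $u_i\mapsto U_i$. Put
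\[
\tilde C=A^\op\otimes_{W'}Z'\otimes_ZC .
\]
This ring is Noetherian, and is free of finite rank over $C$. Both $P\to A$ and $K\to A$ are resolutions by right $\tilde C$-modules, with $U_i$ acting as $u_i$ does on the left.

Choose a resolution of $A$ by free $\tilde C$-modules of finite rank. Truncate it in a degree $n$ at least as large as the lengths of $P$ and $K$, replacing its $n$th term by the quotient by the boundaries. Call the result $Q$. Its last term is projective over $C$, since $A$ has projective dimension at most $d$ over $C$. The action of $A$ is bounded because $\tilde C$ is free of finite rank over $Z$ and acts $Z$-linearly. The central elements $x_i-y_i$ annihilate $A$. So they are null-homotopic on the free resolution, and hence on $Q$. Thus $Q$ is a resolution of the diagonal.

The comparison maps descend to quasi-isomorphisms $P\leftarrow Q\to K$. They are homotopy equivalences over $C$, so they remain quasi-isomorphisms after base change. Lemma \ref{lem:quasi-iso} gives $\chi(P)=\chi(K)$.
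\end{proof}

\section{Reduction mod $\pi$}\label{sec:reduction}

\subsection{$K$-theory with compact supports}

In this subsection, $A$ is centrally smooth and is free of rank $k$ over a central copy of $W_d$. We call the coordinates $y_1,\dots,y_d$ when we view them as elements of $A$. For $B\in\Alg$ and an $\resf$-algebra $C$, define the rings
\[
D(B)=A^\op\otimes_{W_d}\Theta_d(B),\qquad
\bar D(C)=\bar A^\op\otimes_{\bar W_d}\bar\Theta_d(C).
\]
The first step is a version of Karoubi's density theorem.

\begin{lemma}\label{lem:density}
For a dagger algebra $B$, the map $r\colon K_0(D(B))\to K_0(\bar D(\bar B))$ is an isomorphism.
\end{lemma}

\begin{proof}
Right multiplication embeds $A^\op$ into $\Mat_k(W_d)$, and evaluation at $1$ splits this embedding $W_d$-linearly. So $D(B)$ is a subalgebra of $\Mat_k(\Theta_d(B))$, defined by $W_d$-linear equations on the entries. It is therefore preserved by the summations of Lemma \ref{lem:calculus}. We measure degrees in $\bar D(\bar B)$ by the corresponding embedding. This ring is complete, and the image of $r$ is dense because it contains the finite sums. We adjoin units to both rings, and keep scalar parts unchanged when approximating.

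Let $\bar e$ be an idempotent matrix over $\bar D(\bar B)^+$. Choose $e_0$ with $r(e_0)$ close to $\bar e$. Then $e_0^2-e_0$ is small, and \eqref{eq:idempotent} gives an idempotent $e$ with $r(e)$ as close to $\bar e$ as we wish. The invertible matrix $1+(2\bar e-1)(r(e)-\bar e)$ conjugates $r(e)$ to $\bar e$. This proves surjectivity.

Suppose that idempotent matrices $e,f$ have equivalent images. Approximate the two matrices implementing the equivalence by $u=fue$ and $v=evf$. Then $vu-e$ and $uv-f$ are small. So $vu$ and $uv$ are invertible in the corners defined by $e$ and $f$, and these idempotents are equivalent. This proves injectivity.
\end{proof}

Let $E\in\Alg$ be a unital algebra over $W_d$. A finitely generated projective right $A^\op\otimes_{W_d}E$-module is an $(A,E)$-lattice. This gives a natural map $K_0(A^\op\otimes_{W_d}E)\to\kk(A,E)$. It extends to nonunital $E$ by adjoining $W_d$ and using split exactness. Taking $E=\Theta_d(B)$ and composing with $\tau_B$, we get a natural map
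\[
\lambda\colon K_0(D(B))\to\kk(A,B).
\]
Likewise, we get $\bar\lambda\colon K_0(\bar D(C))\to kk(\bar A,C)$. By \eqref{eq:tau-reduction}, we have $\rho\lambda=\bar\lambda r$.

\begin{lemma}\label{lem:eta}
There is $\eta\in K_0(D(A))$ with $\lambda(\eta)=1_A$.
\end{lemma}

\begin{proof}
The dagger algebra $A^e=A^\op\hot A=A^\op\otimes_{W_d}(W_d\hot A)$ is finite over $W_{2d}$, hence Noetherian. Resolve $A$ by free $A^e$-modules of finite rank. All terms and syzygies are torsionfree, so the resolution stays exact mod $\pi$. By smoothness, some syzygy $M$ has projective reduction. Lift $\bar M$ to a finitely generated projective module $M'$, with a map $M'\to M$ that is bijective mod $\pi$. This map is onto by Nakayama's lemma. Its kernel has zero reduction because $M$ is torsionfree, and so it vanishes.

Thus $A$ has a finite resolution $P$ by finitely generated projective $A^e$-modules. It is a resolution of the diagonal. The patched lattice defining $\chi(P)$ is finitely generated and projective over $A^\op\otimes_{W_d}\Delta$, again by Milnor patching. Let $\eta$ be the component of its class in $K_0(D(A))$. Then $\lambda(\eta)=\tau_A\circ\chi(P)=1_A$ by Proposition \ref{prop:diagonal}.
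\end{proof}

We now turn $K_0\circ D$ into a homology theory, in the way that $KH_0$ is obtained from $K_0$; see \cite{Co}. Let $\Sigma_\Z$ be the suspension ring and $\Omega_\Z=t(1-t)\Z[t]$. Let
\[
\beta\in K_{-1}(\Omega_\Z)=K_0(\Sigma_\Z\otimes\Omega_\Z)
\]
be the boundary of $[1]$ for the path extension of $\Z$. By naturality, the boundary map on $K_0$ for the path extension of any ring is the product with $\beta$.

Put $Y=\widehat\Sigma\hot\Omega$, and represent the image of $\beta$ by $[e]-[e']$ with $e,e'\in\Mat_n(Y^+)$. Let $H$ be a split exact functor that is stable for finite matrices. The difference of the maps induced by $b\mapsto e\otimes b$ and $b\mapsto e'\otimes b$ is a map $\beta_*\colon H(B)\to H(Y\hot B)$. Every additive natural transformation between such functors commutes with $\beta_*$. The class of $\beta$ in $\kk(V,Y)$ reduces to a generator of $KH_0(\bar Y)=\Z$. By \ref{K3}, it is therefore invertible. Define
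\[
\mathsf E(B)=\varinjlim_m K_0\bigl(D(Y^{\hot m}\hot\Mc\hot B)\bigr),
\]
with transition maps $\beta_*$. Define $\bar{\mathsf E}(C)$ in the same way from $\bar D$, $\bar Y$ and finite matrices.

\begin{lemma}\label{lem:homology}
The functors $\mathsf E$ and $\bar{\mathsf E}$ are homology theories.
\end{lemma}

\begin{proof}
We treat $\mathsf E$; the other proof is the same. By Lemma \ref{lem:series}, $H=K_0\circ D$ preserves finite products, is exact in the middle on semi-split extensions, and is stable for finite matrices. The first two properties pass to $\mathsf E$. Under an isomorphism $\Mc\hot\Mc\cong\Mc$ given by a bijection $\N^2\cong\N$, the corner embedding of $\Mc$ becomes conjugation by an isometry in its multiplier algebra. Such a conjugation acts trivially on an $\Mat_2$-stable functor \cite[Proposition 3.16]{Mu}. So $\mathsf E$ is $\Mc$-stable.

Let $\mathcal PB=tV[t]^\dagger\hot B$. The polynomial path extension of the ring $D(B)$ maps to the extension $D(\Omega B)\into D(\mathcal PB)\onto D(B)$. Hence $\beta_*\colon H(B)\to H(Y\hot B)$ factors through the boundary map of the latter, and it annihilates the image of $H(\mathcal PB)$. Applying this at each stage of the colimit shows that evaluation at $1$ vanishes on $\mathsf E(\mathcal PB)$. By split exactness, the evaluations at $0$ and $1$ agree on $\mathsf E(V[t]^\dagger\hot B)$. This is homotopy invariance.
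\end{proof}

\subsection{The comparison theorem}

\begin{theorem}\label{thm:main}
Let $A$ be a centrally smooth dagger algebra, for instance $A=R^\dagger$ with $R$ smooth and commutative. For every dagger algebra $B$ and every $n\in\Z$, the map
\[
\rho\colon\kk_n(A,B)\to kk_n(\bar A,\bar B)
\]
is an isomorphism.
\end{theorem}

\begin{proof}
By additivity, we may assume that $A$ is centrally finite. Tensoring $B$ with powers of $\Omega$ or $\widehat\Sigma$, we may assume that $n=0$. Since $\beta$ and the corner embeddings are invertible in $\kk$ and $kk$, the maps $\lambda$ and $\bar\lambda$ extend to $\mathsf E$ and $\bar{\mathsf E}$. By Lemma \ref{lem:homology} and \ref{K2}, these extensions and the reduction $r\colon\mathsf E(B)\to\bar{\mathsf E}(\bar B)$ are natural for bivariant classes. View $\eta$ as an element of $\mathsf E(A)$. We obtain a commuting diagram
\[
\begin{tikzcd}[column sep=huge]
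\kk(A,B)\arrow[r,"\alpha\mapsto\alpha_*\eta"]\arrow[d,"\rho"]&
\mathsf E(B)\arrow[r,"\lambda"]\arrow[d,"r"]&
\kk(A,B)\arrow[d,"\rho"]\\
kk(\bar A,\bar B)\arrow[r,"\alpha\mapsto\alpha_*r(\eta)"]&
\bar{\mathsf E}(\bar B)\arrow[r,"\bar\lambda"]&
kk(\bar A,\bar B).
\end{tikzcd}
\]
Both rows compose to the identity, because $\lambda(\eta)=1_A$ and $\bar\lambda r(\eta)=\rho(1_A)=1_{\bar A}$. Each $Y^{\hot m}\hot\Mc\hot B$ is a dagger algebra, so the middle map is an isomorphism by Lemma \ref{lem:density}. Thus $\rho$ is a retract of an isomorphism, and is itself an isomorphism.
\end{proof}

\begin{corollary}\leavevmode
\begin{enumerate}
\item Every dagger algebra $B$ satisfies $\kk_*(V,B)\cong KH_*(\bar B)$.
\item Reduction is an equivalence from the triangulated subcategory of $\kk$ generated by the dagger completions of smooth commutative $V$-algebras to the triangulated subcategory of $kk$ generated by the smooth commutative $\resf$-algebras.
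\end{enumerate}
\end{corollary}

\begin{proof}
The first statement is the case $A=V$. In the second, full faithfulness extends from the generators by the five lemma. Essential surjectivity follows because smooth commutative $\resf$-algebras have smooth liftings \cite{El}.
\end{proof}

\subsection{Counterexamples}

\begin{proposition}\label{prop:counter}
The map $\kk(V,F)\to kk(\resf,\bar F)=0$ is not injective. Moreover, let $A$ be one of the following dagger algebras:
\begin{enumerate}
\item $V[x]/(x^2-\pi)$;
\item $(V[x,y]/(xy-\pi))^\dagger$;
\item the Tate algebra $\widehat{V[x]}$ with the compactoid bornology, if $\operatorname{char}\resf>0$.
\end{enumerate}
Then $\kk(A,B)\to kk(\bar A,\bar B)$ fails to be bijective for at least one of $B=V$ and $B=A$.
\end{proposition}

\begin{proof}
The functor $\HP_*(-\otimes F)$ factors through $\kk$ \cite[Example 5.5]{Mu}. It shows that the class of $V\to F$ is nonzero.

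In the three examples, $\bar A$ is $\N$-graded with degree zero part $\resf$. So the unit map $\iota\colon V\to A$ reduces to a homotopy equivalence. Suppose that both comparison maps were bijective. Then $\rho(\iota)^{-1}$ would lift to a class $\alpha$ with $\iota\alpha=1_A$, and also $\alpha\iota=1_V$ by \ref{K3}. Hence $\HP_*(A\otimes F)\cong\HP_*(F)$. In the first example, however, $\HP_0$ has dimension two over $F$. In the second, the cyclic cocycle $\operatorname{Res}(a\,db)$ on Laurent series in $x$ pairs nontrivially with the invertible element $x$ of $A\otimes F$, so $\HP_1\neq0$. In the third, periodic cyclic homology differs from $\HA_*(A)=\HP_*(F)$ by \cite{MM:local}.
\end{proof}

The first two examples are centrally finite, and the third has smooth reduction. So neither condition in Definition \ref{def:smooth} can simply be omitted.

\section{Analytic cyclic homology and rigid cohomology}\label{sec:HA}

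\subsection{Smooth algebras}

For $B\in\Alg$, let $\mathsf{CP}(B)$ be the periodic cyclic complex of the complete bornological $F$-algebra $B\otimes F$. We use the following facts from \cite[Sections 3--6]{CMM}. For periodic cyclic homology, see also \cite{Me} and \cite[Example 5.5]{Mu}.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} There is a natural projective system of extensions $\jans_mB\into\tans_mB\onto B$ in $\Alg$, with compatible bounded linear sections $\sigma$. The kernel is \emph{analytically nilpotent}: each $\jans_mB$ is a dagger algebra, and for each $m$ there are $m'\ge m$ and $l$ such that $(\jans_{m'}B)^l$ maps into $\pi\jans_mB$. In particular, $\tans_mB$ is a dagger algebra if $B$ is.
\item\label{H2} The pro-algebra $\tans B$ is analytically quasi-free. Its analytic cyclic homology and the periodic cyclic homology of $\tans B\otimes F$ are both computed, through the canonical maps, by the homotopy limit of the $X$-complex of $\tans B\otimes F$. This is the complex defining $\HA_*(B)$.
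\item\label{H3} The analytic and periodic cyclic complexes are dagger homotopy invariant and $\Mc$-stable, and take semi-split extensions to homotopy fibre sequences.
\end{enumerate}

By \ref{H2}, the complex $\mathsf{CA}(B)=\holim_m\mathsf{CP}(\tans_mB)$ computes $\HA_*(B)$. Let $\Phi(B)$ be the homotopy fibre of $\mathsf{CA}(B)\to\mathsf{CP}(B)$, and let $\Phi_*(B)$ be its homology. By \ref{H3} and \ref{K2}, $\Phi_*$ is a functor on $\kk$. By \ref{H2},
\begin{equation}\label{eq:acyclic}
\holim_m\Phi(\tans_mB)\simeq0 .
\end{equation}
By the Milnor sequence, the homotopy limit of a tower is acyclic if and only if both $\lim$ and $\lim^1$ of its homology vanish.

\begin{theorem}\label{thm:HA-HP}
For every centrally smooth dagger algebra $A$, the canonical map $\HA_*(A)\to\HP_*(A\otimes F)$ is an isomorphism.
\end{theorem}

\begin{proof}
By \ref{H1}, the reduction of $\jans_{m'}A\to\jans_mA$ factors through a nilpotent algebra. Theorem \ref{thm:main} therefore shows that the projective system $\kk_*(A,\jans_mA)$ is pro-zero. By excision, $1_A$ lifts to an element of $\lim_m\kk(A,\tans_mA)$. So the identity of $\Phi_*(A)$ factors through $\lim_m\Phi_*(\tans_mA)$, which vanishes by \eqref{eq:acyclic}.
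\end{proof}

\subsection{Singular algebras}

A singular algebra has to be replaced by a system of tubes. Let $R=V[y_0,\dots,y_d]$. For $\mathbf f=(f_1,\dots,f_k)$ in $R$, put
\[
R_m(\mathbf f)=R[f_1^m/\pi,\dots,f_k^m/\pi]\subseteq R\otimes F,\qquad
U_m(\mathbf f)=R_m(\mathbf f)^\dagger .
\]
These algebras form projective systems that depend only on the reductions of the $f_i$. We begin with a single equation. The point is that Proposition \ref{prop:diagonal} does not require smoothness.

\begin{lemma}\label{lem:hypersurface}
For every $f\in R$, the complex $\holim_m\Phi(U_m(f))$ is acyclic.
\end{lemma}

\begin{proof}
Write $U_m=U_m(f)$. If $\bar f$ is constant, then $U_m$ is $0$ or $R^\dagger$, and the claim follows from Theorem \ref{thm:HA-HP}. Otherwise, after a change of variables, multiplication by a unit and a change of lifting, we may assume that $f$ is monic of positive degree in $y_0$. Then $R_m(f)=R[w]/(f^m-\pi w)$ is free of finite rank over $V[y_1,\dots,y_d,w]$. So $U_m$ is centrally finite by Lemma \ref{lem:noether}.

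For $B\in\Alg$, let $\Delta(B)$ be the double of $\Lambda_d(B)$ along $\Theta_d(B)$. It is a dagger algebra if $B$ is, by Lemma \ref{lem:calculus}. Let $\tau'_B\in\kk(\Delta(B),B)$ be the projection onto the summand $\Theta_d(B)$, followed by $\tau_B$. This class is natural in $B$.

Put $C=W_d\hot R^\dagger$ and
\[
C'=C[T]\big/\bigl(f(T,x_1,\dots,x_d)-f(y_0,y_1,\dots,y_d)\bigr).
\]
This ring is free of finite rank over $C$. It acts on $R^\dagger$ by $T\mapsto y_0$ and $x_i\mapsto y_i$. Resolve $R^\dagger$ by free $C'$-modules of finite rank, and truncate in degree $d$. As in the proof of Proposition \ref{prop:diagonal}, the resulting complex $Q$ is projective over $C$, and each $x_i-y_i$ is $C'$-linearly null-homotopic on it. Patch the even and odd parts of $Q\otimes_C\Lambda_d(R^\dagger)$, using the resulting contraction. We obtain an idempotent $e\in\Mat_n(\Delta(R^\dagger))$ and a matrix $T=eTe$ such that, in the corner with unit $e$,
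\begin{equation}\label{eq:relation}
f(T,x_1,\dots,x_d)=f(y_0,\dots,y_d)\,e .
\end{equation}

As a complex of $C$-modules, $Q$ is homotopy equivalent to the Koszul complex. So its base change to $W_d\hot U_m$ resolves $U_m$. This base change is a resolution of the diagonal for the left action given by $y_0\mapsto T$, $y_i\mapsto x_i$ and $w\mapsto w$. The patched lattice corresponds to the homomorphism
\[
\varphi_m\colon U_m\to\Mat_n(\Delta(U_m)),\qquad 1\mapsto e,\quad y_0\mapsto T,\quad y_i\mapsto x_ie .
\]
Proposition \ref{prop:diagonal} gives $\tau'\circ[\varphi_m]=1_{U_m}$.

We now lift these homomorphisms. Apply $\sigma$ to the coefficients of $e$. The matrices $\sigma(e)^2-\sigma(e)$ have coefficients in $\jans_lR^\dagger$ and are compatible as $l$ varies. So they are nilpotent mod $\pi$ for every $l$, by \ref{H1}. Formula \eqref{eq:idempotent} gives compatible idempotents $\tilde e\in\Mat_n(\Delta(\tans_lR^\dagger))$ that lift $e$. Put $\tilde T=\tilde e\sigma(T)\tilde e$, and map both matrices to $\Mat_n(\Delta(\tans_lU_m))$.

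By \eqref{eq:relation}, the matrix $f(\tilde T,x_1,\dots,x_d)^m-\pi\sigma(we)$ has coefficients in $\jans_lU_m$ for all $l$. Using \ref{H1} again, we find an increasing sequence $N(m)\ge m$ with
\[
f(\tilde T,x_1,\dots,x_d)^{N(m)}\in\pi\,\Mat_n(\Delta(\tans_mU_m)).
\]
The $x_i$ are central, and the target is a dagger algebra. So $1\mapsto\tilde e$, $y_0\mapsto\tilde T$, $y_i\mapsto x_i\tilde e$ defines compatible bounded homomorphisms
\[
U_{N(m)}\to\Mat_n(\Delta(\tans_mU_m)).
\]
They lift the composites of $\varphi_m$ with the structure maps $U_{N(m)}\to U_m$. Composing with $\tau'$ exhibits the pro-group $(\Phi_*(U_m))_m$ as a retract of $(\Phi_*(\tans_mU_m))_m$. Finally, \eqref{eq:acyclic} gives
\[
\holim_m\Phi(\tans_mU_m)\simeq\holim_m\holim_l\Phi(\tans_lU_m)\simeq0 .
\]
Thus $\lim$ and $\lim^1$ vanish on the second pro-group, and hence on the first.
\end{proof}

Assume now that $\resf$ has positive characteristic, and put $J=(\pi,f_1,\dots,f_k)$. We need two more published results.

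\begin{enumerate}[label=(H\arabic*),start=4]
\item\label{H4} Analytic cyclic homology of $\resf$-algebras is homotopy invariant, matricially stable and excisive. Let $N\into E\onto C$ be an extension of projective systems, where $C$ is an $\resf$-algebra and $N$ is analytically nilpotent. Suppose that each $E_m$ is a dagger algebra whose quotient bornology mod $\pi$ is fine. Then $\holim_m\mathsf{CA}(E_m)$ computes $\HA_*(C)$ \cite{MM}.
\item\label{H5} The Hochschild--Kostant--Rosenberg map identifies $\holim_m\mathsf{CP}(U_m(\mathbf f))$ with the periodified de Rham cohomology complex of the dagger tube $\{|f_i|<1\text{ for all }i\}$ in the unit polydisc. The de Rham cohomology of this tube is $H^*_{\mathrm{rig}}(R/J,F)$ \cite{CCMT}.
\end{enumerate}

The tube algebras of \cite{CCMT} are defined using powers of $J$. They give the same pro-algebra, because $R[J^{km}/\pi]\subseteq R_m(\mathbf f)\subseteq R[J^m/\pi]$.

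\begin{lemma}\label{lem:tube-lifting}
For large $m$, the quotient map $R\to R/J$ extends to $U_m(\mathbf f)$, with $f_i^m/\pi\mapsto0$. The resulting extension satisfies the hypotheses of \ref{H4}.
\end{lemma}

\begin{proof}
Write $R_m=R_m(\mathbf f)$. We claim that $R\cap\pi R_m\subseteq J$ for large $m$. Let $\mathfrak q$ be a primary component of $J$, with radical $\mathfrak p$. Choose regular parameters $\pi,t_1,\dots,t_c$ of $R_{\mathfrak p}$. The monomial valuation with weights $m,1,\dots,1$ is nonnegative on $R_m$. Hence
\[
R\cap\pi R_m\subseteq\pi R_{\mathfrak p}+(t_1,\dots,t_c)^m\subseteq\mathfrak qR_{\mathfrak p}
\]
for large $m$. Intersecting over the primary components proves the claim.

The map $R_{2m}\to R_m/\pi R_m$ kills each $f_i^{2m}/\pi$, so its image is $R/(R\cap\pi R_m)$. This gives the required homomorphisms for all large indices. Let $N_m$ be their kernels. These are dagger algebras, being open ideals. The image of $N_{2m}$ in $R_m/\pi R_m$ lies in the ideal generated by the $f_i$, whose $km$-th power vanishes. Therefore $N_{2m}^{km+1}$ maps into $\pi N_m$. Finally, dagger completions of fine algebras are fine mod $\pi$.
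\end{proof}

\begin{theorem}\label{thm:rigid}
Suppose that $\resf$ has positive characteristic. For every finitely generated commutative unital $\resf$-algebra $C$ and every $n\in\Z$, we have
\[
\HA_n(C)\cong\bigoplus_{j\in\Z}H^{n+2j}_{\mathrm{rig}}(C,F).
\]
\end{theorem}

\begin{proof}
Write $C=R/(\pi,\mathbf f)$ with $k\ge1$ equations. By Lemma \ref{lem:tube-lifting}, \ref{H4} and \ref{H5}, it suffices to show that $\holim_m\Phi(U_m(\mathbf f))$ is acyclic. We use induction on $k$. The case $k=1$ is Lemma \ref{lem:hypersurface}. For $k\ge2$, write $\mathbf f=(\mathbf h,f,g)$, and consider the squares
\[
\begin{tikzcd}
U_m(\mathbf h,fg)\arrow[r]\arrow[d]&U_m(\mathbf h,f)\arrow[d]\\
U_m(\mathbf h,g)\arrow[r]&U_m(\mathbf h,f,g).
\end{tikzcd}
\]

The tubes of $(\mathbf h,f)$ and $(\mathbf h,g)$ cover that of $(\mathbf h,fg)$, and intersect in that of $(\mathbf h,f,g)$. The cover is admissible, because $|fg|\le a^2$ implies $|f|\le a$ or $|g|\le a$. By \ref{H5} and the Mayer--Vietoris property of de Rham cohomology, $\holim_m\mathsf{CP}$ takes our squares to a homotopy cartesian square.

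The same holds for $\holim_m\mathsf{CA}$. To see this, let $E_m$ be the mapping cone of the induced homomorphism between the mapping cones of the two rows. By \ref{H3}, $\mathsf{CA}(E_m)$ is naturally the total homotopy fibre of the square. Let $E'$ be the corresponding polynomial double mapping cone for the square of quotients $R/J$. The quotient maps of Lemma \ref{lem:tube-lifting} are compatible with the square. They induce an extension $N\into(E_m)_m\onto E'$ as in \ref{H4}, where $N$ is the double mapping cone of the four kernels. The square of quotients is a Milnor square up to a square-zero ideal in its upper left corner. So $E'\cong0$ in $kk$, and $\HA_*(E')=0$. By \ref{H4}, $\holim_m\mathsf{CA}(E_m)$ is acyclic, as required.

Consequently, $\holim_m\Phi$ also gives a homotopy cartesian square. Three of its corners involve $k-1$ equations, and are acyclic by induction. Hence so is the fourth.
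\end{proof}

\end{document}
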